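\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\Li}{\textup{Li}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumodd}{\sum_{\substack{h\leq H\\ h \textup{ odd}}}}

\begin{document}

\title[A secondary term for fields with prime discriminant]{A secondary term in the count of imaginary quadratic fields with prime discriminant and class number up to $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the secondary term in the asymptotic formula for the number of imaginary quadratic fields with prime discriminant and class number up to $H$. Our error term is $O(H^2/((\log H)^2\log\log H))$. This improves both the unconditional estimate of Lamzouri and his estimate under the Generalized Riemann Hypothesis (GRH). For an exponentially smoothed count we obtain the error term $O(H^{7/4+\eps})$, and $O(H^{1+\eps})$ under GRH. These results use the recent zero-free half-plane for Dirichlet $L$-functions, but we also obtain the secondary term without it.
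\end{abstract}

\maketitle

\section{Introduction}

Let $\F(h)$ denote the number of imaginary quadratic fields with class number $h$. Listing these fields is the class number problem of Gauss. Watkins \cite{Wa} solved it for $h\leq 100$, and Kimura \cite{Ki} has recently reached $h\leq 2000$. For large $h$, precise results on $\F(h)$ are available only on average. Soundararajan \cite{So} showed that
$$\sum_{h\leq H}\F(h)\sim \frac{3\zeta(2)}{\zeta(3)}H^2,$$
and conjectured that $\F(h)\asymp h/\log h$ when $h$ is odd.

Genus theory shows that the imaginary quadratic fields with odd class number are those of discriminant $-4$, $-8$ or $-p$, with $p\equiv 3\bmod 4$ prime. Summing $\F(h)$ over odd $h$ therefore amounts to counting fields with prime discriminant. Holmin, Jones, Kurlberg, McLeman and Petersen \cite{HJKMP} evaluated this sum under GRH. Lamzouri \cite{La} removed the hypothesis and proved that
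\begin{equation}\label{Old}
\sumodd\F(h)=\frac{15}{4}\cdot\frac{H^2}{\log H}+O\left(\frac{H^2(\log_2 H)^3}{(\log H)^{3/2}}\right),
\end{equation}
where $\log_j$ is the $j$-th iterate of the logarithm. Under GRH he had earlier obtained the error term $O(H^2(\log_2H)^3/(\log H)^2)$, see \cite{La2}. As far as we know, these are the best estimates in the literature. Neither is precise enough to test the lower order terms predicted in \cite{HJKMP}, which were needed there to match the numerical data. Our main result establishes the first of these terms.

\begin{thm}\label{Main}
For large $H$ we have
\begin{equation}\label{MainAsymp}
\sumodd\F(h)=\frac{15}{4}\cdot\frac{H^2}{\log H}-\frac{15\kappa}{4}\cdot\frac{H^2}{(\log H)^2}+O\left(\frac{H^2}{(\log H)^2\log_2H}\right),
\end{equation}
where
$$\kappa=\frac{\log 6-1}{2}+\sum_p\frac{p}{p^2+1}\log\frac{p+1}{p-1}\approx 1.223.$$
\end{thm}

We shall see that $\kappa=\log\pi-\frac12-c_1$, where $c_1\approx-0.578$ is the constant in the refined prediction of \cite{HJKMP}. Theorem \ref{Main} also gives an asymptotic formula in short intervals: if $K=o(H)$ and $K(\log H)(\log_2H)/H\to\infty$, then the sum of $\F(h)$ over odd $h\in(H,H+K]$ is asymptotic to $15HK/(2\log H)$.

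Let $\Theta$ be the supremum of the real parts of the zeros of the $L$-functions of all real Dirichlet characters, including $\zeta(s)$. The quasi-Riemann hypothesis, proved in the recent preprint \cite[Theorem 1.1]{OAI} and accompanied by a Lean formalization, states that no Dirichlet $L$-function vanishes in $\re(s)>7/8$. Thus
\begin{equation}\label{QRH}
1/2\leq\Theta\leq 7/8.
\end{equation}
We use \eqref{QRH} in the proof of Theorem \ref{Main}. The secondary term itself does not depend on it, as the next result shows.

\begin{thm}\label{Classical}
Independently of \eqref{QRH}, the formula \eqref{MainAsymp} holds with the error term $O\big(H^2/((\log H)^2\log_3H)\big)$.
\end{thm}

The main terms come from a probabilistic model. Let $h(d)$ be the class number of $\mathbb{Q}(\sqrt d)$, and let $\chi_d$ be the Kronecker symbol. For fundamental discriminants $d<-4$ we have Dirichlet's formula
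\begin{equation}\label{Class}
h(d)=\frac{\sqrt{|d|}}{\pi}L(1,\chi_d).
\end{equation}
Write $\mc P(x)=\{-p:\ p\leq x \text{ prime},\ p\equiv3\bmod4\}$. For $d\in\mc P(x)$, one models $L(1,\chi_d)$ by
$$L(1,\X)=\prod_p\left(1-\frac{\X(p)}{p}\right)^{-1},$$
where the $\X(p)$ are independent and uniformly distributed on $\{\pm1\}$. Ideally, one would like to show that the left side of \eqref{MainAsymp} equals
$$\tfrac12\,\ex\,\Li\big(\max(2,\pi^2H^2/L(1,\X)^2)\big)$$
with a power saving error term, and with the error $O(H^{1+\eps})$ under GRH. We have not been able to prove this for the sharp cut-off $h\leq H$. We do prove it for exponential cut-offs, which may slowly approach the sharp one.

\begin{thm}\label{Smooth}
For every $\eps>0$ there is $c>0$ such that, for large $H$ and uniformly for $1\leq k\leq c\log_2H$,
$$\sum_{h\textup{ odd}}\F(h)e^{-(h/H)^k}=\frac12\int_2^\infty\ex\exp\left(-\Big(\frac{\sqrt u\,L(1,\X)}{\pi H}\Big)^k\right)\frac{du}{\log u}+O_\eps\big(H^{2\Theta+\eps}\big).$$
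The error term is $O_\eps(H^{7/4+\eps})$ unconditionally, and $O_\eps(H^{1+\eps})$ under GRH.
\end{thm}

As in \cite{So}, the class numbers are counted by means of the complex moments of $L(1,\chi_d)$. Over $\mc P(x)$ these were computed in \cite{La} for $\re(z)\geq-1$ and $|z|\leq\sqrt{\log x}/(\log_2x)^2$. Under GRH they were computed in \cite{HJKMP} for $|z|$ up to a small multiple of $\log x/(\log_2x)^2$, with the error $O(x^{1/2+\eps})$. We obtain an error term of the latter quality for larger imaginary parts.

\begin{thm}\label{Moments}
For every $\eps>0$ there is $c>0$ such that, for large $x$,
$$\sum_{d\in\mc P(x)}L(1,\chi_d)^z=\frac{\Li(x)}{2}\cdot\ex\big(L(1,\X)^z\big)+O_\eps\big(x^{\Theta+\eps}\big)$$
uniformly for $|\re(z)|\leq\log x/(\log_2x)^2$ and $|\im(z)|\leq c\log x\log_2x$.
\end{thm}

Moments of order $\log x\log_2x$ have recently been treated under GRH in \cite{N1} and \cite{N2}, and the second of these papers covers prime conductors. So the height of our range is not new under GRH. These papers discard an exceptional set of discriminants and work with Euler products of length $(\log x)^{O(1)}$, which limits the saving to a power of $\log x$. Theorem \ref{Moments} has no exceptional set and saves a power of $x$.

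Our main tool is Proposition \ref{Approx}, which approximates $L(1,\chi_d)^z$ by a Dirichlet polynomial. The polynomial may be much longer than $x$, but its coefficients have a small $\ell^1$ norm. The use of characters of such large conductor goes back to Montgomery under GRH, and to Graham and Ringrose \cite{GrRi} unconditionally. Granville and Soundararajan \cite{GrSo} applied both ideas to the extreme values of $L(1,\chi_d)$. The splitting of the large primes into blocks is also used in \cite{N2}, and approximations of small $\ell^1$ norm are a familiar device in pseudorandomness, see \cite{DETT}.

Lamzouri \cite{La2} asked whether the power of $\log H$ in his error term can be improved. This remains open. In Section \ref{Limit} we show by an example that the error term in \eqref{MainAsymp} is the best that follows from positivity and estimates for the sums $\sum_{d\in\mc P(x)}\chi_d(n)$ alone, even under GRH.

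\section{Preliminary results}

The letters $p$ and $\ell$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $\Li(x)=\int_2^xdu/\log u$. Let $\Psi$ be the set of completely multiplicative functions $\psi:\mathbb N\to\{0,\pm1\}$. By a \emph{symmetric model} we mean a random element $\Y$ of $\Psi$ whose values at the primes are independent and symmetric. The multiplicative extension of $\X$ is an example. For $\psi\in\Psi$ put
$$L(1,\psi;y)=\prod_{\ell\leq y}\left(1-\frac{\psi(\ell)}{\ell}\right)^{-1}.$$
Checking the three possible values of $\psi(\ell)$, we find that
\begin{equation}\label{Local}
-\log\left(1-\frac{\psi(\ell)}\ell\right)=a_\ell\psi(\ell)+b_\ell\psi(\ell^2),
\end{equation}
where
$$a_\ell=\frac12\log\frac{\ell+1}{\ell-1},\qquad b_\ell=-\frac12\log\left(1-\frac1{\ell^2}\right).$$
Hence, if $y\leq\infty$ and $q$ is square-free with no prime factor above $y$, then
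\begin{equation}\label{Euler}
\ex\big(\X(q)L(1,\X;y)^z\big)=\prod_{\ell\mid q}e^{zb_\ell}\sinh(za_\ell)\prod_{\ell\leq y,\ \ell\nmid q}e^{zb_\ell}\cosh(za_\ell).
\end{equation}
The left side vanishes if $q$ has a prime factor above $y$. By \eqref{Euler}, all positive and negative moments of $L(1,\X)$ are finite.

\begin{lem}\label{Model}
Let $q\geq1$ be square-free.
\begin{enumerate}[(a)]
\item If $|z|\leq3$, then $\ex(\X(q)L(1,\X)^z)\ll q^{-3/4}$.
\item If $t$ is real, $|t|$ is large and $2|t|\leq y\leq\infty$, then
$$\big|\ex\big(\X(q)L(1,\X;y)^{it}\big)\big|\leq\exp\left(-\frac{|t|}{10\log|t|}\right).$$
\item If $y\geq(1+|z|)^2$, then
$$\ex\big(L(1,\X)^z\big)=\ex\big(L(1,\X;y)^z\big)\big(1+O((1+|z|)^2/y)\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
When $|z|\ll\ell$ we have $\sinh(za_\ell)\ll|z|/\ell$ and $e^{zb_\ell}\cosh(za_\ell)=1+O((1+|z|)^2/\ell^2)$. This gives (a) and (c). For $z=it$, every factor in \eqref{Euler} has modulus at most $1$. If $|t|<\ell\leq2|t|$, then $1/2\leq|t|a_\ell\leq1.01$, so that $|\sin(ta_\ell)|$ and $|\cos(ta_\ell)|$ are both at most $0.88$. Part (b) now follows from the prime number theorem.
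\end{proof}

The bound \eqref{QRH} enters through the next lemma.

\begin{lem}\label{CharSum}
For $x\geq2$ and every integer $n\geq1$ we have
\begin{equation}\label{Char}
\sum_{d\in\mc P(x)}\chi_d(n)=\frac{\Li(x)}2\cdot\ex(\X(n))+O\big(x^\Theta\log^2(nx)\big).
\end{equation}
For $y\geq 2$ and every fundamental discriminant $d<0$ we have
\begin{equation}\label{Trunc}
\log L(1,\chi_d)=\log L(1,\chi_d;y)+O\big(y^{-1/8}\log^2(|d|y)\big).
\end{equation}
In particular, $1/\log|d|\ll L(1,\chi_d)\ll\log|d|$.
\end{lem}

\begin{proof}
Let $\chi$ be a real character modulo $q$. By the explicit formula \cite[Chapters 17 and 19]{Da} and partial summation,
\begin{equation}\label{PNT}
\sum_{p\leq x}\chi(p)=\mathbf 1_{\chi\text{ principal}}\,\Li(x)+O\big(x^\Theta\log^2(qx)\big).
\end{equation}
Quadratic reciprocity gives $\chi_{-p}(n)=\big(\frac np\big)$ for $p\equiv3\bmod4$. Therefore
\begin{equation}\label{Recip}
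\sum_{d\in\mc P(x)}\chi_d(n)=\frac12\sum_{p\leq x}\left(\Big(\frac{4n}p\Big)-\Big(\frac{-4n}p\Big)\right).
\end{equation}
The first character on the right is principal exactly when $n$ is a square, and the second never is. Since $\ex(\X(n))$ is the indicator function of the squares, \eqref{Char} follows. Partial summation of \eqref{PNT} with $\chi=\chi_d$ gives \eqref{Trunc}. For the last assertion, take $y=|d|$ and use Mertens' theorem.
\end{proof}

By a \emph{polynomial} we mean a finite formal sum $Q(\psi)=\sum_nc(n)\psi(n)$, to be evaluated at $\psi\in\Psi$. Its norm is $\|Q\|=\sum_n|c(n)|$. Polynomials multiply by Dirichlet convolution, so $\|Q_1Q_2\|\leq\|Q_1\|\|Q_2\|$. The proof of the following result is elementary and does not use \eqref{QRH}.

\begin{pro}\label{Approx}
For $0<\eps\leq1$ there is $c=c(\eps)>0$ with the following property. Let $M$ be an integer, large in terms of $\eps$, and put
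$$T=cM\log M,\qquad y=Te^M.$$
If $|z|\leq T$ and $|\re(z)|\leq M/(\log M)^2$, then there are polynomials $Q$ and $W$ such that
\begin{enumerate}[(i)]
\item $|L(1,\psi;y)^z-Q(\psi)|\leq W(\psi)$ for every $\psi\in\Psi$;
\item $\|Q\|\leq e^{\eps M}$ and $\|W\|\leq e^{\eps M}$;
\item $\ex(W(\Y))\leq e^{-M/2}$ for every symmetric model $\Y$;
\item every $n$ occurring in $Q$ or $W$ has no prime factor above $y$, and satisfies $\omega(n)\ll_\eps M$ and $\log n\ll_\eps M\log M$.
\end{enumerate}
\end{pro}

\begin{proof}
Put $\alpha=\eps/20$. Since $M$ is large, we have $T/\log T\leq cM$ and $\log y\leq2M$. For $1\leq j\leq M$ let
$$S_j(\psi)=\sum_{Te^{j-1}<\ell\leq Te^j}\big(a_\ell\psi(\ell)+b_\ell\psi(\ell^2)\big).$$
By \eqref{Local},
$$L(1,\psi;y)^z=L(1,\psi;T)^z\exp\Big(z\sum_{j\leq M}S_j(\psi)\Big).$$
The $j$-th block contains $O(Te^j/\log T)$ primes. Hence $\|S_j\|\ll1/\log T$, and the sum of $a_\ell^2+b_\ell$ over the block is $O(e^{-j}/(T\log T))$. For integers $K\geq1$, Khintchine's inequality gives $\ex(\sum a_\ell\Y(\ell))^{2K}\leq(K\sum a_\ell^2)^K$. Using Minkowski's inequality for the terms involving $b_\ell$, we obtain an absolute constant $C\geq3$ such that
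\begin{equation}\label{Blocks}
T\|S_j\|\leq CcM,\qquad\ex\big((TS_j(\Y))^{2K}\big)\leq\big(CcKMe^{-j}\big)^K.
\end{equation}
We choose $c=\alpha^4/(2C)$.

\emph{The small primes.} By Mertens' theorem and the hypothesis on $\re(z)$,
\begin{equation}\label{Size}
\prod_{\ell\leq y}\ \max_{\xi\in\{0,\pm1\}}\big|(1-\xi/\ell)^{-z}\big|\leq e^{O(M/\log M)}\leq e^{\alpha M/2}.
\end{equation}
Every function $g$ on $\{0,\pm1\}$ can be written as
$$g(\xi)=g(0)+\frac{g(1)-g(-1)}2\,\xi+\left(\frac{g(1)+g(-1)}2-g(0)\right)\xi^2,$$
and the absolute values of the coefficients sum to at most $4\max|g|$. We apply this to each Euler factor with $\ell\leq T$. It shows that $L(1,\psi;T)^z$ is a polynomial $A(\psi)$, supported on the divisors of $\prod_{\ell\leq T}\ell^2$. Since $\pi(T)\leq 2cM$, we have
$$\|A\|\leq4^{\pi(T)}e^{\alpha M/2}\leq e^{\alpha M}.$$

\emph{The large primes.} Give the $j$-th block the weight $j$, and define polynomials $P_\nu$ by
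$$\Phi(w)=\exp\Big(z\sum_{j\leq M}S_j(\psi)w^j\Big)=\sum_{\nu\geq0}P_\nu(\psi)w^\nu.$$
Let $N=\lceil2M/\alpha^2\rceil$, $B=\sum_{\nu\leq N}P_\nu$ and $Q=AB$. By submultiplicativity of the norm and \eqref{Blocks},
\begin{align*}
\|B\|&\leq e^{\alpha^3N}\sum_{\nu\geq0}\|P_\nu\|e^{-\alpha^3\nu}
\leq\exp\Big(\alpha^3N+T\sum_{j\leq M}\|S_j\|e^{-\alpha^3j}\Big)\\
&\leq\exp\big(\alpha^3N+CcM/\alpha^3\big)\leq e^{3\alpha M}.
\end{align*}
Thus $\|Q\|\leq e^{4\alpha M}$.

Call $\psi$ \emph{good} if $T|S_j(\psi)|\leq Me^{-2\alpha j}$ for all $j\leq M$. For such $\psi$ we have $|\Phi(w)|\leq e^{M/\alpha}$ on the circle $|w|=e^\alpha$. By Cauchy's estimate,
$$|\Phi(1)-B(\psi)|\leq e^{M/\alpha}\sum_{\nu>N}e^{-\alpha\nu}\leq\alpha^{-1}e^{-M/\alpha}\leq e^{-M}.$$
Consequently $|L(1,\psi;y)^z-Q(\psi)|\leq e^{\alpha M-M}$ if $\psi$ is good. For every other $\psi$ this difference is at most $e^{5\alpha M}$, by \eqref{Size} and the bound for $\|Q\|$.

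\emph{The majorant.} Let $K_j=\lceil M/j\rceil$, so that $K_j\leq M$ and $M\leq jK_j\leq2M$. Define
$$V_j=\left(\frac{Te^{2\alpha j}S_j}M\right)^{2K_j},\qquad W=e^{5\alpha M}\Big(e^{-M}+\sum_{j\leq M}V_j\Big).$$
Each $V_j(\psi)$ is non-negative, and one of them exceeds $1$ if $\psi$ is not good. This proves (i). From \eqref{Blocks} and $Cc\leq1$ we get
$$\|V_j\|\leq e^{4\alpha jK_j}\leq e^{8\alpha M},\qquad\ex(V_j(\Y))\leq e^{-(1-4\alpha)jK_j}\leq e^{-(1-4\alpha)M}.$$
Hence $\|W\|\leq e^{14\alpha M}$ and $\ex(W(\Y))\leq(M+1)e^{-(1-9\alpha)M}$. This proves (ii) and (iii).

Finally, $B$ and $W$ are linear combinations of products $S_{j_1}\cdots S_{j_m}$ with $j_1+\dots+j_m\leq N$. An integer $n$ occurring in such a product has $\omega(n)\leq m\leq N$ and $\log n\leq2N(\log T+1)$. An integer occurring in $A$ has $\omega(n)\leq\pi(T)$ and $\log n\ll T$. This proves (iv).
\end{proof}

\section{Complex moments with a power saving: Proof of Theorem \ref{Moments}}\label{SecMoments}

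We may suppose that $\eps\leq1$. Apply Proposition \ref{Approx} with $M=\lceil10\log x\rceil$ and with $\eps/20$ in place of $\eps$. Its hypotheses on $z$ hold if the constant $c$ in Theorem \ref{Moments} is small enough. We have $x^{10}\leq y\leq x^{11}$, and
$$\|Q\|+\|W\|\ll x^{\eps/2},\qquad\ex(W(\X))\leq x^{-5}.$$
By \eqref{Size} we have $|L(1,\psi;y)^z|\leq x^{o(1)}$ uniformly in $\psi$. So \eqref{Trunc} and Lemma \ref{Model}(c) give
\begin{equation}\label{Short}
\begin{aligned}
L(1,\chi_d)^z&=L(1,\chi_d;y)^z+O(1/x)\qquad(d\in\mc P(x)),\\
\ex\big(L(1,\X)^z\big)&=\ex\big(L(1,\X;y)^z\big)+O(1/x).
\end{aligned}
\end{equation}
Every $n$ occurring in $Q$ or $W$ satisfies $\log n\ll_\eps(\log x)^2$. Applying \eqref{Char} to each term, we obtain
$$\sum_{d\in\mc P(x)}Q(\chi_d)=\frac{\Li(x)}2\cdot\ex(Q(\X))+O_\eps(x^{\Theta+\eps}),\qquad\sum_{d\in\mc P(x)}W(\chi_d)\ll_\eps x^{\Theta+\eps}.$$
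We now use property (i), first with $\psi=\chi_d$ and then with $\psi=\X$. This gives
$$\sum_{d\in\mc P(x)}L(1,\chi_d;y)^z=\frac{\Li(x)}2\cdot\ex\big(L(1,\X;y)^z\big)+O_\eps(x^{\Theta+\eps}),$$
and the theorem follows from \eqref{Short}. \qed

\section{Counting by class number: Proofs of Theorems \ref{Main} and \ref{Smooth}}

We pass from moments to the counting function by a local form of Esseen's smoothing argument. We allow a random weight $\rho(u)$, which will account for a possible exceptional zero in Section \ref{SecClassical}. From now on we write
$$Y=\frac{\pi^2H^2}{L(1,\X)^2},$$
and an integral $\int_2^Y$ is understood to be $0$ if $Y<2$. The next proposition does not use \eqref{QRH}.

\begin{pro}\label{Transfer}
Let $H$ be large, $X=H^2(\log H)^5$ and $\log H\leq T\leq(\log H)^2$. Let $\rho(u)$ be a measurable function of $u$ and $\X$ with values in $[0,2]$. Suppose that
\begin{equation}\label{Hyp}
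\sum_{d\in\mc P(v)}L(1,\chi_d)^{it}=\ex\left(L(1,\X)^{it}\int_2^v\frac{\rho(u)\,du}{2\log u}\right)+O\left(\frac X{(\log X)^{20}}\right)
\end{equation}
uniformly for $2\leq v\leq X$ and real $|t|\leq T$. Then
$$\sumodd\F(h)=\ex\left(\int_2^Y\frac{\rho(u)\,du}{2\log u}\right)+O\left(\frac{H^2}{T\log H}\right).$$
\end{pro}

\begin{proof}
Let $\mu$ be the measure on $\mathbb R$ with a unit mass at $\log h(d)$ for each $d\in\mc P(X)$. Define a second measure $\nu$ by
$$\int g\,d\nu=\ex\left(\int_2^Xg\left(\log\frac{\sqrt u\,L(1,\X)}\pi\right)\frac{\rho(u)\,du}{2\log u}\right),$$
and put $I=[0,\log H]$.

Tatuzawa's theorem \cite{Ta} states that, for $0<\delta<1/12$, we have $L(1,\chi_d)\gg\delta|d|^{-\delta}$ for all fundamental discriminants with $|d|\geq e^{1/\delta}$, apart from at most one. Take $\delta=1/\log H$. Then \eqref{Class} shows that $h(d)\gg H(\log H)^{3/2}$ for all but at most one $d<-X$. By genus theory,
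$$\sumodd\F(h)=\mu(I)+O(1).$$
Moreover $\nu((-\infty,0))\ll\ex(L(1,\X)^{-2})\ll1$ and $\ex(Y\mathbf 1_{Y>X})\leq\ex(Y^2)/X$. Hence
$$\nu(I)=\ex\left(\int_2^Y\frac{\rho(u)\,du}{2\log u}\right)+O\left(\frac{H^2}{(\log H)^5}\right).$$
It remains to compare $\mu(I)$ with $\nu(I)$.

By \eqref{Class}, \eqref{Hyp} and partial summation, we have $\int e^{it\xi}\,d(\mu-\nu)(\xi)\ll X/(\log X)^{17}$ for $|t|\leq T$. Let $g$ be continuous and integrable, with Fourier transform supported in $[-T,T]$. Fourier inversion gives
\begin{equation}\label{Band}
\int g\,d(\mu-\nu)\ll\frac{TX}{(\log X)^{17}}\int_{\mathbb R}|g|\ll\frac{H^2}{(\log H)^{10}}\int_{\mathbb R}|g|.
\end{equation}

Fix a non-negative Schwartz function $\phi$ of integral $1$ whose Fourier transform is supported in $[-1,1]$. Let $w$ be the convolution of $\phi$ with $(1+|\xi|)^{-10}$. Then $w(\xi)\asymp(1+|\xi|)^{-10}$, and the Fourier transform of $w$ is also supported in $[-1,1]$. Put
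$$g_1(\xi)=T\int_I\phi(T(\xi-\xi'))\,d\xi',\qquad g_2(\xi)=w(T\xi)+w(T(\xi-\log H)).$$
The decay of $\phi$ shows that $|\mathbf 1_I-g_1|\ll g_2$. Applying \eqref{Band} to $g_1$ and to $g_2$, we find that
\begin{equation}\label{Esseen}
\mu(I)-\nu(I)\ll\left|\int g_1\,d(\mu-\nu)\right|+\int g_2\,d(\mu+\nu)\ll\frac{H^2}{(\log H)^9}+\int g_2\,d\nu.
\end{equation}
By a change of variable, the density of $\nu$ at $\xi$ is
$$\ex\left(\frac{\rho(U)U}{\log U}\,\mathbf 1_{2\leq U\leq X}\right),\qquad\text{where }U=\frac{\pi^2e^{2\xi}}{L(1,\X)^2}.$$
Since $U/\log U\ll H+U/\log H$ for $U\geq 2$, this density is $O(H^2/\log H)$ for $\xi\leq\log H+1$. For larger $\xi$ we have $g_2(\xi)\ll T^{-10}$, and the total mass of $\nu$ is $O(X)$. Thus
$$\int g_2\,d\nu\ll\frac{H^2}{T\log H}+\frac X{T^{10}}\ll\frac{H^2}{T\log H}.$$
Inserting this in \eqref{Esseen} proves the proposition.
\end{proof}

To evaluate the main term we use the following expansion, valid for large $H$, uniformly for $\lambda>0$ and $1/2\leq\beta\leq1$:
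\begin{equation}\label{LiExp}
\int_2^{\lambda^2H^2}\frac{u^{\beta-1}}{\log u}\,du=\frac{(\lambda H)^{2\beta}}{2\beta\log H}\left(1+\frac{1/(2\beta)-\log\lambda}{\log H}\right)+O\left(\frac{(\lambda^3+\lambda^{-3})H^2}{(\log H)^3}\right).
\end{equation}
Indeed, if $H^{-1/2}\leq\lambda\leq H^{1/2}$, then the integral is $\Li((\lambda H)^{2\beta})+O(1)$, and we expand $\Li$ to two terms. For all other $\lambda$, the error term exceeds both the integral and the main term.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\rho=1$ and $T=c'\log H\log_2H$, where $c'>0$ is a small constant. The estimate \eqref{Hyp} is trivial for $v\leq\sqrt X$. For $\sqrt X<v\leq X$ it follows from Theorem \ref{Moments} with $\eps=1/16$. We apply Proposition \ref{Transfer}, and then \eqref{LiExp} with $\beta=1$ and $\lambda=\pi/L(1,\X)$. This gives
\begin{align*}
\sumodd\F(h)={}&\frac{\pi^2H^2}{4\log H}\,\ex\big(L(1,\X)^{-2}\big)\left(1+\frac{\frac12-\log\pi+c_1}{\log H}\right)\\
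&+O\left(\frac{H^2}{(\log H)^2\log_2H}\right),
\end{align*}
where $c_1=\ex(L(1,\X)^{-2}\log L(1,\X))/\ex(L(1,\X)^{-2})$. Here
$$\ex\big(L(1,\X)^{-2}\big)=\prod_\ell\left(1+\frac1{\ell^2}\right)=\frac{15}{\pi^2}.$$
Differentiating the logarithm of \eqref{Euler} at $z=-2$, with $q=1$ and $y=\infty$, we get
$$c_1=\sum_\ell\big(b_\ell-a_\ell\tanh(2a_\ell)\big)=\frac12\log\frac{\pi^2}6-\sum_\ell\frac\ell{\ell^2+1}\log\frac{\ell+1}{\ell-1}.$$
Hence $\frac12-\log\pi+c_1=-\kappa$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Smooth}]
Let $\eps\leq1$, and in this proof put $X=H^{2+\eps}$. For any fixed $A>0$ we have $e^{-w^k}\ll_Aw^{-A}$, uniformly for $w>0$ and $k\geq1$. Take $A$ large in terms of $\eps$. By \eqref{Class} and Lemma \ref{CharSum}, the discriminants $d<-X$ contribute $O_\eps(1)$ to the left side of the formula. Since $\ex(L(1,\X)^{-A})$ is finite, the range $u>X$ contributes $O_\eps(1)$ to the right side. By Mellin inversion, the difference between the sum and the main term is therefore
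\begin{equation}\label{Mellin}
\frac1{2\pi i}\int_{\re(s)=1/\log H}D(s)H^s\,\Gamma\Big(1+\frac sk\Big)\frac{ds}s+O_\eps(1),
\end{equation}
where
$$D(s)=\sum_{d\in\mc P(X)}h(d)^{-s}-\pi^s\,\ex\big(L(1,\X)^{-s}\big)\int_2^X\frac{u^{-s/2}}{2\log u}\,du.$$
Write $t=\im(s)$. On the line of integration we have $H^s\ll1$, $D(s)\ll X$ and $\Gamma(1+s/k)\ll e^{-|t|/k}$. So the range $|t|>k\log X$ contributes $O(1)$.

Now let $|t|\leq k\log X$. If $c$ is small enough, then Theorem \ref{Moments} applies with $z=-s$ for every $x\in[\sqrt X,X]$. For $x<\sqrt X$, the sum and the main term in that theorem are both $O(\sqrt X)$. Partial summation gives $D(s)\ll_\eps(1+|s|\log X)X^{\Theta+\eps}$. Hence \eqref{Mellin} is $O_\eps(X^{\Theta+2\eps})=O_\eps(H^{2\Theta+7\eps})$. Replacing $\eps$ by $\eps/7$ completes the proof.
\end{proof}

\section{Avoiding the zero-free half-plane: Proof of Theorem \ref{Classical}}\label{SecClassical}

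Neither \eqref{QRH} nor Lemma \ref{CharSum} is used in this section. Let $X=H^2(\log H)^5$. We need three classical results.

First, by \cite[Proposition 2.2]{GrSo} with $A=4$, if $2\leq y\leq X/2$ then
\begin{equation}\label{GSTrunc}
L(1,\chi_d)=L(1,\chi_d;y)\big(1+O(y^{-1/16}\log X)\big)
\end{equation}
for all but at most $\sqrt X$ of the $d\in\mc P(X)$.

Second, we use the estimate of Graham and Ringrose \cite{GrRi}, in the form given in \cite[Lemma 4.2]{GrSo}. Let $\chi$ be a non-principal character modulo $q$, where $q/(4,q)$ is square-free and $q$ has no prime factor above $y$. Let $r\geq2$ be an integer and $R=2^r$. Then
\begin{equation}\label{GR}
\sum_{n\leq u}\chi(n)\ll u^{1-r/(8R)}\,y^{1/3}\,q^{1/(7R)}\,d(q)^{r^2/R},
\end{equation}
where $d(q)$ is the number of divisors of $q$.

Third, by \cite[Chapters 14 and 20]{Da}, for a suitable $c_2>0$ at most one real primitive character of conductor up to $\exp(\sqrt{\log X})$ has a real zero $\beta>1-c_2/\sqrt{\log X}$. If it exists, let it belong to $\mathbb Q(\sqrt{q_1})$ with $q_1$ square-free, and put
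$$\rho(u)=1-\textup{sgn}(q_1)\,\X(|q_1|)\,u^{\beta-1}.$$
Otherwise put $\rho=1$. As in \cite[Lemma 2.1]{La}, the prime number theorem for characters and \eqref{Recip} give
\begin{equation}\label{Page}
\sum_{d\in\mc P(v)}\chi_d(n)=\ex\left(\X(n)\int_2^v\frac{\rho(u)\,du}{2\log u}\right)+O\big(Xe^{-c_3\sqrt{\log X}}\big)
\end{equation}
for $2\leq v\leq X$ and $4n\leq\exp(\sqrt{\log X})$, with a constant $c_3>0$.

\begin{pro}\label{Uncond}
With this choice of $\rho$, the estimate \eqref{Hyp} holds for some $T\asymp\log X\log_3X$.
\end{pro}

\begin{proof}
Suppose first that $|t|\leq(\log X)^{1/3}$. Apply Proposition \ref{Approx} with $\eps=1/2$, $z=it$ and $M=\lceil(\log X)^{1/3}\rceil$. By (iv), we may use \eqref{Page} for every term of $Q$ and $W$. We argue as in Section \ref{SecMoments}, with \eqref{GSTrunc} and \eqref{Page} in place of \eqref{Trunc} and \eqref{Char}. Since $0\leq\rho\leq2$, this proves \eqref{Hyp} with the error
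$$O\big(\sqrt X+Xe^{-M/20}+Xe^{M/2-c_3\sqrt{\log X}}\big),$$
which is acceptable.

For larger $|t|$ we apply Proposition \ref{Approx} with $\eps=1/2$, $z=it$ and
$$M=\left\lfloor\frac{\eta\log X\log_3X}{\log_2X}\right\rfloor.$$
Let $r=\lfloor\frac12\log_3X\rfloor$. By (iv), we may fix $\eta>0$ so small that every $n$ occurring in $Q$ or $W$ is at most $X^{r/100}$. Then $T=cM\log M\asymp\log X\log_3X$. Let $(\log X)^{1/3}<|t|\leq T$, and put $\Delta=\exp(-(\log X)^{1/4})$. The main term of \eqref{Hyp} is $O(X\Delta)$ by Lemma \ref{Model}(b). We must show that the left side is small too.

The characters $\chi$ used below have moduli $q\leq X^{r/20}$ such that $q/4$ is square-free, $\omega(q)\ll M$, and no prime factor of $q$ exceeds $y$. Let $\delta(\chi)$ be the mean value of $\chi$. We claim that
\begin{equation}\label{Orth}
\sum_{n\leq u}\chi(n)=\delta(\chi)u+O(Ue^{-10M})\qquad\text{whenever }u\leq U\text{ and }U\geq X^{1/3}.
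\end{equation}
For principal $\chi$ the error is $O(2^{\omega(q)})$. For non-principal $\chi$, the sum is $O(UX^{-r/(30R)}e^{O(M)})$ by \eqref{GR}. Both bounds suffice, because $R\leq\sqrt{\log_2X}$ and so $M=o(R^{-1}\log X)$.

\emph{Reduction to $Q$.} Let $\psi_m\in\Psi$ be the Jacobi symbol modulo $m$. Applying \eqref{Orth} to the characters $\big(\frac{\pm4n}{\cdot}\big)$, we see that every $n$ occurring in $W$ satisfies
$$\sum_{\substack{m\leq X\\ m\equiv3\bmod4}}\psi_m(n)=\frac X4\,\ex(\Y(n))+O(Xe^{-10M}).$$
Here $\Y$ is the symmetric model in which $\Y(2)\neq0$, and $\Y(\ell)=0$ with probability $1/\ell$ for odd $\ell$. Since $W\geq0$ and $\chi_{-p}=\psi_p$, properties (ii) and (iii) give
$$\sum_{d\in\mc P(X)}W(\chi_d)\leq\sum_{\substack{m\leq X\\ m\equiv3\bmod4}}W(\psi_m)\ll Xe^{-M/2}.$$
Together with (i) and \eqref{GSTrunc}, this shows that
\begin{equation}\label{ToQ}
\sum_{d\in\mc P(X)}\big|L(1,\chi_d)^{it}-Q(\chi_d)\big|\ll Xe^{-M/20}.
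\end{equation}

Group the terms of $Q$ according to the square-free part $q$ of $n$. If $\psi(\ell)\neq0$ for all $\ell\leq y$, then
$$Q(\psi)=\sum_q\gamma(q)\psi(q),\qquad\text{where }\gamma(q)=\ex(\X(q)Q(\X)).$$
By (i), (iii) and Lemma \ref{Model}(b) we have $\gamma(q)\ll\Delta$. Also $|Q|\leq1+W$, so that $|Q|^2\leq1+W+\|Q\|W$. Hence $\sum_q|\gamma(q)|^2=\ex|Q(\X)|^2\ll1$.

We detect the condition $p\equiv3\bmod4$ as in \eqref{Recip}, and discard the primes $p\leq y$ and the one principal character. This gives
\begin{equation}\label{Tof}
\sum_{d\in\mc P(v)}Q(\chi_d)=\sum_{p\leq v}f(p)+O(X\Delta),\qquad f=\sum_\chi c_\chi\chi.
\end{equation}
Here $\chi$ runs over the non-principal characters $\big(\frac{\pm4q}\cdot\big)$ with $\gamma(q)\neq 0$, and $c_\chi=\pm\gamma(q)/2$. The product of two distinct such characters is non-principal, and
\begin{equation}\label{Coeffs}
\max_\chi|c_\chi|\ll\Delta,\qquad\sum_\chi|c_\chi|^2\ll1,\qquad\sum_\chi|c_\chi|\leq e^{M/2}.
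\end{equation}

\emph{The sum over primes.} For $X^{3/4}\leq v\leq X$, Vaughan's method \cite[Chapter 24]{Da}, with both parameters equal to $X^{1/3}$, gives
$$\sum_{n\leq v}\Lambda(n)f(n)\ll X^{1/3}e^{M/2}+(\log X)\Sigma_1+X^{1/2}(\log X)^3\,\Sigma_2^{1/2},$$
where
\begin{align*}
\Sigma_1&=\sum_{a\leq X^{2/3}}\max_{u\leq X/a}\Big|\sum_{b\leq u}f(ab)\Big|,\\
\Sigma_2&=\max_{X^{1/3}\leq A\leq X^{2/3}}\ \max_{b\leq X/A}\ \sum_{b'\leq X/A}\Big|\sum_{a\in J}f(ab)\overline{f(ab')}\Big|,
\end{align*}
and $J$ is the interval $(A,\min(2A,v/b,v/b')]$. By \eqref{Orth} and \eqref{Coeffs} we have $\Sigma_1\ll Xe^{-9M}$. The same estimates show that
$$\sum_{a\in J}f(ab)\overline{f(ab')}=|J|\,g(bb')+O(Ae^{-9M}),\qquad g=\sum_\chi|c_\chi|^2\delta(\chi^2)\chi,$$
where $|J|\leq A$ is the length of $J$. Using them once more, we get
$$\sum_{b'\leq X/A}|g(bb')|^2\ll\frac XA\Big(\sum_\chi|c_\chi|^4+e^{-10M}\Big)\ll\frac{X\Delta^2}A.$$
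So $\Sigma_2\ll X\Delta$ by the Cauchy--Schwarz inequality. It follows that $\sum_{n\leq v}\Lambda(n)f(n)\ll X\Delta^{1/3}$, and this bound is trivial for $v<X^{3/4}$. Removing the prime powers and summing by parts, we obtain $\sum_{p\leq v}f(p)\ll X\Delta^{1/3}$ for all $v\leq X$. By \eqref{ToQ} and \eqref{Tof}, this proves \eqref{Hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Classical}]
Propositions \ref{Transfer} and \ref{Uncond} give
$$\sumodd\F(h)=\ex\left(\int_2^Y\frac{\rho(u)\,du}{2\log u}\right)+O\left(\frac{H^2}{(\log H)^2\log_3H}\right).$$
For $\rho=1$ the expectation was evaluated in the proof of Theorem \ref{Main}. It remains to bound the contribution of the exceptional zero. Let $q=|q_1|$. By Lemma \ref{Model}(a) and Cauchy's estimate for the derivative,
$$\big|\ex\big(\X(q)L(1,\X)^{-2\beta}\big)\big|+\big|\ex\big(\X(q)L(1,\X)^{-2\beta}\log L(1,\X)\big)\big|\ll q^{-3/4}.$$
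Hence \eqref{LiExp} gives
$$\ex\left(\X(q)\int_2^Y\frac{u^{\beta-1}}{\log u}\,du\right)\ll\frac{H^{2\beta}}{q^{3/4}\log H}+\frac{H^2}{(\log H)^3}.$$
If $q>(\log H)^{3/2}$, this is $O(H^2/(\log H)^{17/8})$. Otherwise we use the bound $1-\beta\gg q^{-1/2}(\log2q)^{-2}$ of \cite[Chapter 14]{Da}. It gives $H^{2\beta}\ll H^2\exp(-(\log H)^{1/5})$, and the same conclusion holds.
\end{proof}

\section{The limit of the method}\label{Limit}

The proof of Theorem \ref{Main} treats the pairs $(|d|,\chi_d)$ as a non-negative measure with known character sums. The following example is a non-negative measure whose character sums are even more regular than GRH would guarantee. Nevertheless its counting function differs from the expected one by the full size of the error term in \eqref{MainAsymp}.

\begin{pro}
Let $H$ be large, $X=H^2(\log H)^5$ and $\tau=30\log H\log_2H$. Put $\rho(u)=1+\sin\big(\frac\tau2\log(u/Y)\big)$. Then
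$$\ex\left(\X(n)\int_2^v\frac{\rho(u)\,du}{2\log u}\right)=\frac{\Li(v)}2\cdot\ex(\X(n))+O(1)$$
for all $n\geq1$ and $2\leq v\leq X$, whereas
$$\ex\left(\int_2^Y\frac{\rho(u)-1}{2\log u}\,du\right)\sim-\frac{H^2}{4(\log H)^2\log_2H}.$$
\end{pro}

\begin{proof}
We have
$$\rho(u)-1=\im\big((u/Y)^{i\tau/2}\big)=\im\left(\Big(\frac{\sqrt u}{\pi H}\Big)^{i\tau}L(1,\X)^{i\tau}\right).$$
So Lemma \ref{Model}(b) gives $|\ex(\X(n)(\rho(u)-1))|\leq H^{-3+o(1)}$, which proves the first assertion. For $Y\geq2$, integration by parts gives
$$\int_2^Y\Big(\frac uY\Big)^{i\tau/2}\frac{du}{\log u}=\frac{\Li(Y)+O(Y/(\log Y)^2)}{1+i\tau/2}.$$
Now take imaginary parts and expectations, and use \eqref{LiExp}. The expectation in the second assertion is then asymptotic to $-15H^2/(2\tau\log H)$, as claimed.
\end{proof}

This is not a lower bound for the true error term in \eqref{MainAsymp}, which we expect to be far smaller. It shows that any further improvement must use information about the primes beyond the estimates \eqref{Char}.

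\end{document}
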